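\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\inj}{\mathrm{inj}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coeff}{coeff}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{Anti-concentration of polynomials: variance bounds and Fourier decay for all log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be an isotropic log-concave vector in $\RR^n$ and let $f$ be a polynomial of degree $d$. We bound $\Var f(X)$ from below without assuming independence or symmetry. If the degree $d$ coefficients of $f$ have Euclidean norm one, the variance is at least $n^{-\lfloor d/2\rfloor}$, up to a polylogarithmic factor. This exponent is optimal for every $d$. If one of these coefficients has absolute value one, the variance is at least a constant depending only on $d$. As a consequence, the dimension-free van der Corput estimate of Glazer and Mikulincer extends from product measures to all isotropic log-concave measures.
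\end{abstract}

\section{Introduction}

Suppose that $X\sim\mu$ is isotropic and log-concave in $\RR^n$. How close to singular can $\Cov(X^{\otimes d})$ be on the space of symmetric tensors? A symmetric tensor is a homogeneous polynomial, so this asks how small $\Var_\mu(f)$ can be compared with the leading coefficients of $f$.

Glazer and Mikulincer \cite{GM22} proved a dimension-free lower bound when $X$ has independent coordinates. They also observed that it fails for the Euclidean ball. Subsequent work \cite{GM26} treats $L_p$ balls and, in degrees two and three, measures with the symmetries of the cube. Here we consider arbitrary isotropic log-concave measures and all degrees. We prove the following.
\begin{itemize}
\item In the worst case, the smallest eigenvalue of $\Cov(X^{\otimes d})$ on symmetric tensors is $n^{-\lfloor d/2\rfloor}$, up to a power of $\log n$. The lower bound also holds for non-homogeneous polynomials. For unconditional measures there is no logarithmic loss.
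\item If the leading part of $f$ is measured by its largest coefficient, or by its maximum on the sphere, then the lower bound is dimension-free.
\item These bounds yield sublevel and Fourier estimates for every isotropic log-concave measure.
\end{itemize}

\section{Main results and related work}

\subsection{Definitions, notation and conventions}

For $f(x)=\sum_{|I|\le d}\alpha_Ix^I$ we use the quantities of \cite{GM22},
\[
\coeff_d(f)=\Big(\sum_{|I|=d}\alpha_I^2\Big)^{1/2},\qquad M_d(f)=\max_{|I|=d}|\alpha_I|.
\]
Throughout, $T=\nabla^df$, and $\|f\|_\mu$ is the norm in $L^2(\mu)$. The Euclidean norm of a vector, matrix or tensor is $|\cdot|$, and the trace norm of a matrix is $\|\cdot\|_1$. We put $\|T\|_{\inj}=\sup T(u_1,\dots,u_d)$, over unit vectors. By Banach's theorem on symmetric forms, $\|T\|_\inj=\sup_{|u|=1}|T(u,\dots,u)|$. Note that $|T|\ge\coeff_d(f)$ and $\|T\|_\inj\ge M_d(f)$. For a matrix $M$ we write $T\circ M=T(M\cdot,\dots,M\cdot)$. The orthogonal projection onto $E$ is $P_E$. Inequalities between matrices refer to quadratic forms.

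A probability measure $e^{-\varphi}dx$ is \emph{$B$-log-concave} if $\varphi(x)-\frac12\langle Bx,x\rangle$ is convex. Its covariance $A$ then satisfies $A^{-1}\ge B$. The case $B=0$ is log-concavity. A measure is \emph{isotropic} if it is centered and $A=I$, and \emph{unconditional} if it is invariant under all coordinate reflections.

The letter $C$ denotes universal constants, and $c_d,C_d$ denote positive constants depending only on $d$. We set $\ell=\log_2(4n)$ and write $L$ for any quantity of the form $C_d\ell^{C_d}$. All of these may change from line to line.

\subsection{Variance bounds for polynomials}

For isotropic log-concave product measures, \cite[Theorem 1]{GM22} gives $\Var_\mu(f)\ge2^{-15d}\coeff_d^2(f)$. Our first theorem determines the power of $n$ that is lost when independence is dropped.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $d\ge1$.
\begin{enumerate}
\item For every isotropic log-concave measure $\mu$ on $\RR^n$ and every polynomial $f$ of degree $d$,
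\[
\Var_\mu(f)\ge\frac{c_d}{n^{\lfloor d/2\rfloor}(\log n)^{C_d}}\,\coeff_d^2(f).
\]
\item If $\mu$ is also unconditional, then $\Var_\mu(f)\ge c_d\,n^{-\lfloor d/2\rfloor}\coeff_d^2(f)$.
\item There are an unconditional isotropic log-concave $\mu$ and a homogeneous $f\neq0$ of degree $d$ with $\Var_\mu(f)\le C_d\,n^{-\lfloor d/2\rfloor}\coeff_d^2(f)$.
\end{enumerate}
\end{theorem}

The polynomial in Item (3) has many coefficients of comparable size. The second theorem shows that a loss can only occur in this way.

\begin{theorem}\label{thm:free}
For every isotropic log-concave measure $\mu$ on $\RR^n$ and every polynomial $f$ of degree $d$,
\[
\Var_\mu(f)\ge e^{-Cd^2}\|\nabla^df\|_\inj^2\ge e^{-Cd^2}M_d^2(f).
\]
\end{theorem}

The closest earlier results are in \cite{GM26}. That paper identifies the homogeneous polynomials of small variance on $L_p$ balls. For measures invariant under signed permutations, it proves a dimension-free bound in terms of $\coeff_3$ for homogeneous cubics, and reduces the quadratic case to $|x|^2$. On their classes of measures and polynomials, those bounds and the product bound of \cite{GM22} are stronger than ours. By Item (3) they cannot extend to all measures. For general measures, we know of no earlier bound with the correct exponent, and of no dimension-free bound in terms of $M_d$, for any $d\ge2$.

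\subsection{Sublevel sets and decay of Fourier coefficients}

For log-concave measures, a variance bound gives a sublevel estimate by the Carbery--Wright inequality \cite{CW}. It also gives Fourier decay by a theorem of Kosov \cite{Kos18}, as pointed out in \cite{Kos25,GM26}. We obtain the following.

\begin{corollary}\label{cor:vdc}
Let $X$ be isotropic and log-concave in $\RR^n$ and let $f$ have degree $d$. For all $y\in\RR$, $\eps>0$ and $t\neq0$,
\[
\PP(|f(X)-y|\le\eps)\le C_d\Big(\frac{\eps}{M_d(f)}\Big)^{1/d},\qquad
\big|\EE e^{\mathrm itf(X)}\big|\le\frac{C_d}{(M_d(f)|t|)^{1/d}}.
\]
One may replace $M_d(f)$ by $\|\nabla^df\|_\inj$, or by $L^{-1}n^{-\lfloor d/2\rfloor/2}\coeff_d(f)$.
\end{corollary}

The Fourier estimate was proved for product measures in \cite{GM22}, with the better constant $Cd$.

\subsection{Further discussion and future directions}

We use Eldan's stochastic localization \cite{Eld} to write $\mu$ as a mixture of measures that are almost Gaussian along a random subspace. The first difficulty is that $T$ might vanish on this subspace. We rule this out with a complex martingale, along which every polynomial keeps its mean (Section \ref{sec:loc}). A transport argument then gives Theorem \ref{thm:free} (Section \ref{sec:free}). For Theorem \ref{thm:main} we show that polynomials behave as in the Gaussian case once the covariance deficit is somewhat below $n^{-1/2}$ (Section \ref{sec:gauss}). Reaching that deficit costs a factor $n^{d/2}$ in the variance, and a parity argument saves $n^{1/2}$ when $d$ is odd (Section \ref{sec:main}).

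We rely on the moment measure calculus of Klartag \cite{Kla}, Chen and Klartag \cite{CK} and Letwin \cite{Let}. The recent solution of the KLS conjecture (see \cite{BKL}) is not used. We do not know whether the logarithm in Theorem \ref{thm:main} can be removed in general, or whether $e^{-Cd^2}$ can be replaced by $e^{-Cd}$ in the bound involving $M_d$.

\section{Stochastic localization}\label{sec:loc}

Call a measure \emph{regular} if it has density $e^{-\varphi}$ on a bounded open convex set, with $\varphi$ smooth and convex near its closure. It suffices to prove our lower bounds for regular measures. Indeed, one can convolve with a small Gaussian, restrict to a large ball and renormalize, so that all moments converge. Subtracting a constant from $f$, it also suffices to bound $\|f\|_\mu$ from below.

We say that a regular measure $\nu$ is \emph{$\eps$-Gaussian along a subspace $E$} if it is $I$-log-concave and
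\[
\langle(I-\Cov\nu)u,u\rangle\le\eps|u|^2\qquad\text{for all }u\in E.
\]
When $E=\RR^n$ we just say that $\nu$ is $\eps$-Gaussian.

\subsection{Third moments}

For $X\sim\nu$ with barycenter $\bar x$, let $K(u)=\EE\langle u,X-\bar x\rangle(X-\bar x)(X-\bar x)^\top$.

\begin{lemma}\label{lem:third}
Let $\nu$ be regular and isotropic, and let $K=K(u)$.
\begin{enumerate}
\item $|K|^2\le8|u|^2$.
\item Suppose that $\nu$ is $B$-log-concave with $B>0$, and put $\alpha=\tr(KBK)$ and $\beta=\tr(KBKB)$. Then
\[
\langle(I-B)u,u\rangle\ge\tfrac7{12}\alpha-\tfrac19\beta\ge\tfrac13\alpha.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Letwin \cite[Theorem 1.2]{Let} proved that $\Var\langle MX,X\rangle\le8|M|^2$ for symmetric $M$. As he notes, taking $M=K$ and applying Cauchy--Schwarz gives Item (1).

For Item (2) we recall some facts from \cite{Kla} and \cite[Sections 2 and 3]{CK}. There is a smooth convex $\psi$ on $\RR^n$ whose gradient pushes $e^{-\psi}dy$ to $\nu$. Its Hessian $H$ is bounded and positive definite. With expectations taken under $e^{-\psi}dy$,
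\[
\EE H=I,\qquad \EE\,\partial_uH=\EE\,(\partial_u\psi)H=\tfrac12K(u).
\]
The diffusion operator $\mathcal LF=\tr(H^{-1}\nabla^2F)-\langle\nabla\varphi(\nabla\psi),\nabla F\rangle$ is symmetric, and $h=\langle Hu,u\rangle$ satisfies
\begin{equation}\label{eq:bochner}
\mathcal Lh+h=\langle\nabla^2\varphi(\nabla\psi)Hu,Hu\rangle+|H^{-1/2}(\partial_uH)H^{-1/2}|^2.
\end{equation}
Moreover, $\EE\mathcal LF=0$ whenever $F\in C^2$ is bounded and $\mathcal LF$ is bounded below. To see this, note that $\mathcal L\psi$ is bounded. Testing it against $(r-\psi)_+$ gives $\EE\langle H^{-1}\nabla\psi,\nabla\psi\rangle\mathbf 1_{\psi<r}=O(r)$. Hence smooth cutoffs $\chi(\psi/r)$ satisfy $\EE|\mathcal L\chi(\psi/r)|=O(1/r)$, which suffices.

Put $b=\langle B^{-1}u,u\rangle$. By \eqref{eq:bochner}, $\mathcal Lh\ge h(h-b)/b$. Taking $F=(h-b)_+^3$ gives $h\le b$. This is the known bound $H\le B^{-1}$. Next, integrating \eqref{eq:bochner} gives
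\[
\langle(I-B)u,u\rangle\ge v+s,\qquad v=\EE|B^{1/2}(H-I)u|^2,\quad s=\EE|H^{-1/2}(\partial_uH)H^{-1/2}|^2.
\]
The Jacobian of $Hu$ is $\partial_uH$. The Brascamp--Lieb inequality and $B\le H^{-1}$ therefore give $v\le s$. Since this holds for all $u$,
\begin{equation}\label{eq:HBH}
\EE HBH\le\tfrac12(I+B).
\end{equation}
The functions $\partial_k\psi$ are orthonormal, so Bessel's inequality gives $v\ge\alpha/4$. Finally, let $M=BK+KB$. Then $\alpha=\EE\tr(M\partial_uH)$, and so $\alpha^2\le s\,\EE\tr(MHMH)$. We have
\begin{align*}
\tr(MHMH)&=2\tr(KHK\,BHB)+2\tr\big((B^{1/2}KHB^{1/2})^2\big)\\
&\le2\tr(KHKB)+2\tr(KBK\,HBH).
\end{align*}
By \eqref{eq:HBH} the expectation is at most $3\alpha+\beta$. Thus $s\ge\alpha^2/(3\alpha+\beta)\ge\alpha/3-\beta/9$. The last inequality of the lemma holds because $B\le I$ implies $\beta\le\alpha$.
\end{proof}

\subsection{The process}

Let $\mu$ be regular and $B_0$-log-concave, and let $w$ be a Brownian motion in $\RR^n$. Localization with control $\Gamma=\sigma\sigma^\top$ is the process
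\[
\mu_s\propto e^{\langle\theta_s,x\rangle-\frac12\langle(B_s-B_0)x,x\rangle}\mu,\qquad
d\theta=\sigma\,dw+\Gamma\bar x\,ds,\quad dB=\Gamma\,ds,\quad\theta_0=0.
\]
Here $\bar x_s$ and $A_s$ denote the barycenter and covariance of $\mu_s$. The measure $\mu_s$ is regular and $B_s$-log-concave, and $\int h\,d\mu_s$ is a bounded martingale for each polynomial $h$. Put
\[
R=A^{-1}-B\ge0,\qquad K_k=K(\sigma e_k),\qquad R_k=-A^{-1}K_kA^{-1},
\]
where $K$ refers to $\mu_s$. It\^o's formula gives, as in \cite{Eld},
\begin{equation}\label{eq:ito}
dA=\sum_kK_k\,dw_k-A\Gamma A\,ds,\qquad dR=\sum_kR_k\,dw_k+\sum_kR_kAR_k\,ds.
\end{equation}
These formulas are covariant under linear changes of variables. We may therefore check pointwise inequalities in coordinates where $A=I$. The symmetry of third moments gives
\begin{equation}\label{eq:sym}
\sum_k\langle MK_ku,K_ku\rangle=\tr\big(K(u)MK(u)\Gamma\big).
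\end{equation}
Our controls satisfy $\Gamma\le A^{-1}$, and $\sigma$ is a smooth function of the state between finitely many stopping times. By Lemma \ref{lem:third}, $\log\det A$ then has bounded drift and diffusion coefficients. Since $A$ is bounded above, the process does not explode.

\subsection{A complex martingale}

\begin{lemma}\label{lem:complex}
Let $Q_s$ be a positive definite process with $dQ=\sum_kQ_k\,dw_k+D\,ds$, where the coefficients are continuous and
\begin{equation}\label{eq:cond}
D\le\tfrac12\sum_kQ_kQ^{-1}Q_k.
\end{equation}
Let $\zeta=w+\mathrm iw'$, with $w'$ an independent Brownian motion, and let the complex matrix $Z$ solve $dZ=-\frac12\sum_kQ^{-1}Q_kZ\,d\zeta_k$. Then $Z^*QZ$ is almost surely non-increasing, and $Z^{\otimes d}$ is a local martingale.
\end{lemma}

\begin{proof}
The martingale terms in $d(Z^*QZ)$ cancel, because $d\zeta+d\bar\zeta=2\,dw$. The three covariations contribute $-\frac12$, $-\frac12$ and $\frac12$ times $\sum_kZ^*Q_kQ^{-1}Q_kZ\,ds$. So the first claim follows from \eqref{eq:cond}. The second follows from $d\zeta_k\,d\zeta_l=0$.
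\end{proof}

\begin{proposition}\label{prop:first}
Let $\mu$ be regular and isotropic, and let $s_0,\eps\in(0,1]$. Localize with $B_0=0$ and $\Gamma=A^{-1}$ up to time $s_0$. Set $G=\int_0^{s_0}A_s^{-1}ds$ and $T_G=T\circ G^{-1/2}$. There are a random measure $\nu$ with $\EE\nu=\mu$ and a random subspace $E$ such that:
\begin{enumerate}
\item The image of $\nu$ under $\eps^{-7}G^{1/2}$ is $\eps$-Gaussian along $E$.
\item If $\|\cdot\|$ is either $|\cdot|$ or $\|\cdot\|_\inj$, then
\[
\|T\|\le C^d\,\EE\big[\|T_G\circ P_E\|+\sqrt\eps\,\|T_G\|\big].
\]
\end{enumerate}
\end{proposition}

\begin{proof}
On $[0,s_0]$ take $Q=e^{-5s}A^{-1}$ and $Z_0=I$. In coordinates where $A=I$, condition \eqref{eq:cond} reads $\sum_kK_k^2\le8I$. This follows from \eqref{eq:sym} and Lemma \ref{lem:third}(1). Hence $Z^*A^{-1}Z\le e^5I$.

Continue with the control $\Gamma=G$. Parametrize time so that $B=rG$, for $1\le r\le t:=\eps^{-14}$, and let $\nu$ be the final measure. Continue $Z$ using
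\[
Q=G+\lambda^{-1}R,\qquad\lambda=\tfrac12r^{6/7}.
\]
By \eqref{eq:ito}, condition \eqref{eq:cond} is now
\[
\sum_kR_k\big(A-\tfrac12(R+\lambda G)^{-1}\big)R_k\le\frac6{7r}R.
\]
When $A=I$ we have $R+\lambda G\le I-B/2$, so that $(R+\lambda G)^{-1}\ge I+B/2$. Also $\Gamma=B/r$. By \eqref{eq:sym}, the left side evaluated at $u$ is at most $(\alpha/2-\beta/4)/r$. By Lemma \ref{lem:third}(2), the right side is at least $(\alpha/2-2\beta/21)/r$. So the condition holds. Since $Q\le2A^{-1}$ at $r=1$, we get $Z^*QZ\le2e^5I$ throughout.

Compact support bounds $A_s$ and $G^{-1}$ deterministically. Thus $Z$ is bounded, and $\EE Z^{\otimes d}=I$ at the final time. At that time put $Y=G^{1/2}Z$ and $R'=G^{-1/2}RG^{-1/2}$. Then
\[
T=\EE\,[T_G\circ Y],\qquad Y^*(I+2\eps^{12}R')Y\le2e^5I.
\]
Let $E$ be the spectral subspace of $R'$ for $[0,\eps^{-13}]$. The measure in Item (1) is $I$-log-concave with covariance $(I+\eps^{14}R')^{-1}$, which proves that item. Moreover $\|Y\|_\op\le C$ and $\|P_{E^\perp}Y\|_\op\le C\sqrt\eps$. For Item (2), split $Y$ in each slot of $T_G$ into the real and imaginary parts of $P_EY$ and $P_{E^\perp}Y$, and bound the $4^d$ resulting terms.
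\end{proof}

\section{Dimension-free bounds -- Proof of Theorem \ref{thm:free}}\label{sec:free}

A strongly log-concave measure with almost maximal variance in some direction nearly splits off a Gaussian factor; see \cite{DF,CF} for results of this kind. We need the following version for polynomials.

\begin{lemma}\label{lem:transport}
If $\nu$ is $\eps$-Gaussian along $E$ and $\eps\le1/(8d)$, then
\[
\|T\circ P_E\|_\inj\le(Cd/\eps)^d\|f\|_\nu+C^d\sqrt\eps\,\|T\|_\inj.
\]
\end{lemma}

\begin{proof}
Fix a unit vector $u\in E$ and let $\Lambda(r)=\log\int e^{r\langle u,x\rangle}d\nu$. Then $\Lambda''\le1$, and $|\Lambda'''|\le3$ by Lemma \ref{lem:third}(1). So $\Lambda''\ge1-4\eps$ on $[0,\eps]$. The measure $\nu'\propto e^{\eps\langle u,x\rangle}\nu$ has entropy $\int_0^\eps r\Lambda''(r)\,dr\le\eps^2/2$ relative to $\nu$.

Let $(X,X+\eps v)$ be the optimal quadratic coupling of $\nu$ and $\nu'$. Talagrand's transport inequality gives $\EE|v|^2\le1$. Also $\EE\langle v,u\rangle=(\Lambda'(\eps)-\Lambda'(0))/\eps\ge1-4\eps$. Hence $\EE|v-u|^2\le8\eps$.

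Entropy relative to $\nu$ is displacement convex (see \cite{Vil}). By Pinsker's inequality, each $X_j=X+j\eps v/d$, $0\le j\le d$, has a law within $\eps/2$ of $\nu$ in total variation. By Markov's inequality, with probability at least $1/4$,
\[
|v-u|\le4\sqrt\eps\qquad\text{and}\qquad\max_j|f(X_j)|\le4\sqrt d\,\|f\|_\nu.
\]
The $d$-th finite difference of the sequence $f(X_j)$ equals $(\eps/d)^dT(v,\dots,v)$. On this event, therefore, $|T(v,\dots,v)|\le(Cd/\eps)^d\|f\|_\nu$. Replacing $v$ by $u$ costs at most $C^d\sqrt\eps\,\|T\|_\inj$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Fix $n$ and $d$. Let $\Psi$ be the best constant in $\|T\|_\inj\le\Psi\|f\|_\mu$, over all regular isotropic $\mu$ and all $f$ of degree $d$. It is finite, because isotropic log-concave densities are bounded below on a fixed ball by a constant depending on $n$ \cite[Theorem 5.14]{LV}.

Apply Proposition \ref{prop:first} with $s_0=1$. If $\langle Gu,u\rangle\le1$, then $\langle A_s^{-1}u,u\rangle\le1$ for some $s\le1$. Putting $\mu_s$ in isotropic position gives $|T(u,\dots,u)|\le\Psi\|f\|_{\mu_s}$. By Doob's weak type inequality for the martingale $\|f\|_{\mu_s}^2$,
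\[
\EE\|T_G\|_\inj\le\Psi\,\EE\sup_{s\le1}\|f\|_{\mu_s}\le2\Psi\|f\|_\mu.
\]
Now apply Lemma \ref{lem:transport} to $f(\eps^7G^{-1/2}x)$, whose $d$-th derivative is $\eps^{7d}T_G$. Since $\EE\|f\|_\nu\le\|f\|_\mu$, Proposition \ref{prop:first} gives
\[
\Psi\le(Cd\,\eps^{-8})^d+C^d\sqrt\eps\,\Psi.
\]
Taking $\eps=C_1^{-d}$, with $C_1$ a large universal constant, gives $\Psi\le e^{Cd^2}$.
\end{proof}

\begin{proof}[Proof of Items 2 and 3 in Theorem \ref{thm:main}]
Group the monomials $x^I$ of $f$ by the class of $I$ modulo $2$. Under an unconditional measure the resulting polynomials are uncorrelated. Each has at most $n^{\lfloor d/2\rfloor}$ monomials of degree $d$. Applying Theorem \ref{thm:free} to each one and summing proves Item (2).

For Item (3), let $k=\lfloor n/2\rfloor$ and $m=\lfloor d/2\rfloor$. Let $x,y$ be independent and uniform in the ball of radius $\sqrt{k+2}$ in $\RR^k$. Add an independent isotropic uniform coordinate if $n$ is odd. We have $\PP(k+2-|x|^2>r)\le e^{-r/6}$. So $f=x_1^{d-2m}(|x|^2-|y|^2)^m$ has variance at most $C_d$. Its coefficients are multinomial coefficients up to sign, and hence $\coeff_d^2(f)\ge(2k)^m$.
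\end{proof}

\section{Almost Gaussian measures}\label{sec:gauss}

\subsection{Contractions of tensors}

Let $W\in E_1\otimes\dots\otimes E_k$ and $n_a=\dim E_a$. We call the factors \emph{legs}. Denote by $\rho_a(W)$ and $\rho_{ab}(W)$ the partial traces of $WW^\top$ over all legs except the indicated ones. A projection acting on legs other than $a$ can only decrease $\rho_a$. A spectral projection of $\rho_{ab}(W)$, applied to $W$, can only decrease $\rho_{ab}$, and hence every $\rho_c$.

If $W\in E^{\otimes k}$ is symmetric, order the eigenvectors of $\rho_1(W)$ by decreasing eigenvalue, and group those with index in $[2^i,2^{i+1})$. This splits $E$ into at most $\ell$ orthogonal \emph{dyadic blocks}. On each block $E'$ we have $\rho_1(W)\le|W|^2/\dim E'$. The restriction of $W$ to some product of blocks has norm at least $\ell^{-k/2}|W|$.

Item (1) below is a special case of the operator form of weak monotonicity of Lin, Kim and Hsieh \cite{LKH}.

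\begin{lemma}\label{lem:legs}
Let $a,b,c$ be distinct legs of a tensor $U$ with $|U|\le1$.
\begin{enumerate}
\item Let $P$ be an orthogonal projection on $E_a\otimes E_c$ with partial trace $\tr_cP\le I$. If $PU=U$, then $|\rho_{bc}(U)|^2\le\|\rho_b(U)\|_\op$.
\item Let $U(g)$ be the contraction of leg $c$ with a standard Gaussian $g$. For any random orthogonal projection $\Pi$ on leg $b$, possibly depending on $g$,
\[
\EE|\Pi U(g)|^2\le(\EE\rank\Pi)^{1/2}\big(|\rho_b(U)|^2+2|\rho_{bc}(U)|^2\big)^{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $P=(p_{ij})$ and $\rho_{bc}^{1/2}=(r_{ij})$ as block matrices in a basis of $E_c$. The blocks $p_{ij}$ and $r_{kl}$ act on different legs, so they commute. For a unit tensor $\xi$, Cauchy--Schwarz gives
\[
\langle\xi,\rho_{bc}^{1/2}PU\rangle=\sum_{i,j,k}\langle p_{jk}^\top\xi_i,r_{ij}U_k\rangle\le\|\tr_cP\|_\op^{1/2}\|\rho_b\|_\op^{1/2}.
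\]
Here we used $\sum p_{jk}p_{jk}^\top=\tr_cP$ and $\sum r_{ij}^\top r_{ij}=\rho_b$. Since $|\rho_{bc}|^2=|\rho_{bc}^{1/2}U|^2$, Item (1) follows.

For Item (2), use $|\Pi U(g)|^2\le(\rank\Pi)^{1/2}|\rho_b(U(g))|$. View the slices $U_i$ as matrices with rows indexed by leg $b$. Wick's formula gives
\[
\EE|\rho_b(U(g))|^2=|\rho_b(U)|^2+\sum_{i,j}|U_iU_j^\top|^2+\sum_{i,j}\tr\big((U_iU_j^\top)^2\big).
\]
The first sum equals $|\rho_{bc}(U)|^2$ and dominates the second.
\end{proof}

Let $W_{ab}(\mathbf g)$ be the matrix obtained by contracting all legs except $a,b$ with independent standard Gaussians. The next lemma was suggested by pendant pairs of symmetric submodular functions \cite{Que} and by entanglement of assistance \cite{SVW}.

\begin{lemma}\label{lem:pendant}
Let $k\ge2$ and $|W|=1$. If $\rho_a(W)\le\lambda/n_a$ for all legs $a$ but at most one, then
\[
\sum_{a\ne b}n_a^{-1/2}\,\EE\|W_{ab}(\mathbf g)\|_1\ge c_k\lambda^{-1/2}.
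\]
\end{lemma}

\begin{proof}
For $k=2$ use $\|W\|_1\|W\|_\op\ge1$. Let $k\ge3$, and choose $c$ so that the hypothesis holds for all $a\neq c$. Let $P_a$ be the spectral projection of $\rho_{ac}(W)$ for $(\lambda/n_a,\infty)$. Then $\tr_cP_a\le(n_a/\lambda)\rho_a\le I$.

Put $\eta=1/(4k)$. If $|P_{a_0}W|\ge\eta$ for some $a_0$, set $U=U_b=P_{a_0}W$. Otherwise choose any $a_0\ne c$, and set $U=W$ and $U_b=W-P_bW$. Here and below $b\notin\{a_0,c\}$. In both cases, using Lemma \ref{lem:legs}(1) in the first,
\[
|\rho_b(U_b)|^2\le\lambda/n_b,\qquad|\rho_{bc}(U_b)|^2\le\lambda/n_b,\qquad\langle W,U\rangle-\sum_b|U-U_b|\ge\eta^2.
\]
Contract leg $c$ with a Gaussian $g$. Let $\Pi_b$ be the spectral projection of $\rho_b(W(g))$ for $(M\lambda/n_b,\infty)$, and let $W'=\prod_b(I-\Pi_b)W(g)$. Since $\EE\rank\Pi_b\le n_b/(M\lambda)$, Lemma \ref{lem:legs}(2) gives
\[
\EE\langle W',U(g)\rangle\ge\langle W,U\rangle-\sum_b\big(\EE|\Pi_bU(g)|^2\big)^{1/2}\ge\eta^2-k(3/M)^{1/4}.
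\]
Choose $M=M(k)$ so that this is at least $\eta^2/2$. Then $\EE|W'|^2\ge\eta^4/4$, while $\EE|W'|^4\le3$. By the Paley--Zygmund inequality, $|W'|\ge c_k$ with probability at least $c_k$.

On this event $W'/|W'|$ satisfies the hypothesis with $k-1$ legs, parameter $C_k\lambda$ and exceptional leg $a_0$. Projections on single legs do not increase the expected trace norms in the statement; for contracted legs this is Jensen's inequality. Induction completes the proof.
\end{proof}

\subsection{Comparison with the Gaussian}

Fix $d\ge2$ and $j\in\{d-1,d\}$. Let $\Phi_j(\delta)$ be the best constant in
\[
|\nabla^jf(\bar x)|\le\Phi_j(\delta)\|f\|_\nu,
\]
over all $f$ of degree at most $d$ and all $\delta$-Gaussian measures $\nu$ on $\RR^n$, with barycenter $\bar x$.

\begin{proposition}\label{prop:gauss}
There is $\delta_0=1/(L\sqrt n)$ such that $\Phi_j(\delta_0)\le C_d$ for $j\in\{d-1,d\}$.
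\end{proposition}

\begin{proof}
Let $\nu$ be centered and $\delta$-Gaussian. Let $\Lambda$ be its log-Laplace transform, and let $\kappa_k=\nabla^k\Lambda(0)$. Clearly $|\kappa_2-I|\le\sqrt n\,\delta$. We claim that
\begin{equation}\label{eq:cumulant}
|\kappa_k|\le L\sqrt n\,\delta^{1-1/\ell},\qquad3\le k\le2d.
\end{equation}

Let $X,X'$ be independent with law $\nu$. Put $Y=(X+X')/\sqrt2$ and $Y'=(X-X')/\sqrt2$. Both $Y$ and the conditional laws of $Y'$ given $Y$ are $I$-log-concave, and the latter are symmetric. Thus $D=I-\EE[Y'Y'^\top\mid Y]$ satisfies $0\le D\le I$ and $\EE D\le\delta I$. Computing the covariance of a tilt of $\nu$ from two independent copies gives
\begin{equation}\label{eq:tilt}
I-\nabla^2\Lambda(z)=\EE\big[D\,e^{\sqrt2\langle z,Y\rangle-2\Lambda(z)}\big].
\end{equation}

Let $W$ be a restriction of $\kappa_k$ to dyadic blocks $E_1,\dots,E_k$ with $|W|\ge\ell^{-k/2}|\kappa_k|$. Fix legs $a\ne b$. Choose $M(\mathbf g)\in E_a\otimes E_b$ with $\|M\|_\op\le1$ and $\langle M,W_{ab}(\mathbf g)\rangle=\|W_{ab}(\mathbf g)\|_1$. Let $S(\mathbf g)$ be the component of $M$ that is linear in each of the $k-2$ Gaussian vectors, and let $S$ be its tensor of coefficients. Then
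\[
\EE\|W_{ab}(\mathbf g)\|_1=\langle\kappa_k,S\rangle=-\EE\langle D,p(Y)\rangle,\qquad
p(y)=S(\partial_z,\dots,\partial_z)\,e^{\sqrt2\langle z,y\rangle-2\Lambda(z)}\big|_{z=0},
\]
by \eqref{eq:tilt}. The matrix polynomial $p$ satisfies $\EE\nabla^ip(Y)=0$ for $i<k-2$. Its derivative of order $k-2$ is $C_k$ times the symmetrization of $S$ in the contracted legs.

We use two standard facts about functions with values in a normed space; see \cite{Pis}.
\begin{itemize}
\item For $r\ge2$ and an $m$-dimensional space, the projection onto the first Gaussian chaos has norm at most $C\sqrt r\log(m+1)$ on $L^r$. This is Pisier's $K$-convexity bound together with Kahane's inequality.
\item If $Y$ is $I$-log-concave and $g$ is an independent standard Gaussian, then $\|F(Y)-\EE F(Y)\|_{L^r}\le\frac\pi2\|\partial_gF(Y)\|_{L^r}$. This is the Maurey--Pisier inequality, transferred to $Y$ by Caffarelli's contraction theorem \cite{Caf}.
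\end{itemize}
Apply each fact $k-2$ times, with $r=\ell$ and the operator norm on matrices. This gives $\|p(Y)\|_{L^\ell}\le C_k\|S(\mathbf g)\|_{L^\ell}\le L$.

Next, $\|P_{E_a}DP_{E_b}\|_1\le(\tr P_{E_a}D)^{1/2}(\tr P_{E_b}D)^{1/2}$. This variable is at most $\sqrt{n_an_b}$, and its mean is at most $\delta\sqrt{n_an_b}$. By H\"older's inequality,
\[
\EE\|W_{ab}(\mathbf g)\|_1\le L\sqrt{n_an_b}\,\delta^{1-1/\ell}.
\]
Lemma \ref{lem:pendant}, applied to $W/|W|$ with $\lambda=\ell^k$, now proves \eqref{eq:cumulant}.

Let $\gamma$ be the standard Gaussian measure. The Hermite expansion of $f^2$ gives
\[
\|f\|_\nu^2-\|f\|_\gamma^2=\sum_{k=2}^{2d}\frac1{k!}\Big\langle\nabla^ke^{\Lambda(z)-|z|^2/2}\big|_{z=0},\int\nabla^k(f^2)\,d\gamma\Big\rangle.
\]
The first tensor is a sum of at most $C_d$ tensor products of $\kappa_2-I,\kappa_3,\dots,\kappa_k$. The second has norm at most $C_d\|f\|_\gamma^2$, by hypercontractivity. For $\delta=1/(L_0\sqrt n)$ with $L_0\geq1$, we have $\sqrt n\,\delta^{1-1/\ell}\le2L_0^{-1/2}$. So a suitable $L_0$ of the form $L$ ensures that
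\[
\|f\|_\nu^2\ge\tfrac12\|f\|_\gamma^2\ge\frac1{2\,j!}\Big|\int\nabla^jf\,d\gamma\Big|^2.
\]
Since $\nabla^jf$ is affine, the last integral equals $\nabla^jf(0)$.
\end{proof}

\section{Anti-concentration of polynomials -- Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Reducing the covariance deficit}

We now pass from measures that are $\eps$-Gaussian along a subspace to measures that are $\delta$-Gaussian in all directions. The matrix $J$ below is the linearized flow from the parallel coupling of Klartag and Lehec \cite{KL}. The rule for deleting directions follows Cuculescu's proof of the noncommutative maximal inequality \cite{Cuc}.

\begin{proposition}\label{prop:reduce}
Let $\eps,\delta\in(0,1]$, and let $\nu$ be $\eps$-Gaussian along $E$, with barycenter $\bar x$. Let $j\in\{d-1,d\}$ and $S=\nabla^jf(\bar x)$. Then
\[
|S\circ P_E|\le L\big[\eps^{-d}\delta^{-j/2}\Phi_j(\delta)\|f\|_\nu+\eps^{1/4}(|S|+|T|)\big].
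\]
\end{proposition}

\begin{proof}
We may assume that $S\circ P_E\neq0$ and $\eps^{1/4}\le1/(2\ell)$, since otherwise the claim is trivial. Let $W=S\circ P_E/|S\circ P_E|$, with dyadic blocks $E_i\subseteq E$, and put $t=2/\delta$.

Localize $\nu$, starting the clock at $s=1$ with $B_1=I$. Let $dJ=\Gamma AJ\,ds$ with $J_1=I$, and set $V=AJ$. By \eqref{eq:ito}, $dV=\sum_kK_kJ\,dw_k$. The drift of $V^\top A^{-1}V=J^\top AJ$ is $V^\top\Gamma V$. The drift of $V^\top RV$ is therefore $-\sum_kJ^\top K_kBK_kJ$. Define
\[
\Theta=\eps^{-1}\big[V^\top RV+(V-I)^\top(V-I)\big]+t^{-1}V^\top A^{-1}V+4(1-s/t)_+I\ \ge0.
\]
Since $B\ge I$, its drift is at most $t^{-1}(V^\top\Gamma V-4\cdot\mathbf 1_{s<t}I)$. At $s=1$ the bracket equals $I-A$, so $\Theta_1\le6I$ on $E$.

We maintain subspaces $F_i\subseteq E_i$, starting from $F_i=E_i$. Whenever the compression of $\Theta$ to $F_i$ acquires the eigenvalue $\eps^{-1/2}$, we replace $F_i$ by the orthogonal complement in $F_i$ of that eigenspace. On $F=\bigoplus F_i$ we then have $\Theta\le\ell\eps^{-1/2}I$. So for unit $u\in F$,
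\begin{equation}\label{eq:kept}
\langle RVu,Vu\rangle+|Vu-u|^2\le\ell\sqrt\eps\le\tfrac14,\qquad\langle A^{-1}Vu,Vu\rangle\le\ell\eps^{-1/2}t.
\end{equation}
For $s<t$ the control is $\Gamma=I$. For $s\ge t$ it is $\Gamma=A^{-1/2}\Pi A^{-1/2}$, where $\Pi$ is the orthogonal projection onto $(A^{-1/2}VF)^\perp$. In both cases the drift of $\Theta$ is non-positive on $F$. Hence
\[
\tr(P_{F_i}\Theta)+\eps^{-1/2}(\dim E_i-\dim F_i)
\]
is a continuous non-negative supermartingale. At any finite stopping time,
\begin{equation}\label{eq:deleted}
\EE(\dim E_i-\dim F_i)\le6\sqrt\eps\,\dim E_i.
\end{equation}

Let $N=A^{1/2}RA^{1/2}$, and stop at the first time $\tau\ge t$ with $\tr(\Pi N)\le1/t$. For $s\ge t$, the process $\tr N=n-\tr(AB)\in[0,n]$ has drift $-\tr(\Pi N)$. So $\tau$ is almost surely finite.

Work at time $\tau$. For $y=A^{-1/2}Vu$ with $u\in F$ a unit vector, \eqref{eq:kept} and $A^{-1}\ge tI$ give $\langle Ny,y\rangle\le1/4\le|y|^2/t$. Thus $N\le I/t$ on both the kernel and the range of $\Pi$. Since $N\ge0$, we get $N\le\delta I$. The matrix $I-B^{1/2}AB^{1/2}$ has the same spectrum as $N$, so the image of $\nu_\tau$ under $B^{1/2}$ is $\delta$-Gaussian. With $S_\tau=\nabla^jf(\bar x_\tau)$, the second bound in \eqref{eq:kept} gives
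\begin{equation}\label{eq:mainterm}
|S_\tau\circ VP_F|\le(\ell\eps^{-1/2}t)^{j/2}\,|S_\tau\circ B^{-1/2}|\le(\ell\eps^{-1/2}t)^{j/2}\Phi_j(\delta)\|f\|_{\nu_\tau}.
\end{equation}

Since $\nabla^jf$ is affine and $\Cov(\bar x_\tau)\le I$, we have $\EE S_\tau=S$ and $\EE|S_\tau|^2\le|S|^2+|T|^2$. By \eqref{eq:deleted},
\[
\EE|W-P_F^{\otimes j}W|^2\le j\,\EE\tr\big(\rho_1(W)(P_E-P_F)\big)\le6j\ell\sqrt\eps.
\]
With \eqref{eq:kept}, this gives $\EE|W-(VP_F)^{\otimes j}W|^2\le L\sqrt\eps$. Therefore
\[
|S\circ P_E|=\EE\langle S_\tau,W\rangle\le\EE|S_\tau\circ VP_F|+L\eps^{1/4}(|S|+|T|).
\]
We conclude by \eqref{eq:mainterm} and $\EE\|f\|_{\nu_\tau}\le\|f\|_\nu$.
\end{proof}

\subsection{Odd degrees}

Propositions \ref{prop:gauss} and \ref{prop:reduce}, with $j=d-1$ and $S=\nabla^{d-1}f(\bar x)$, give
\begin{equation}\label{eq:sub}
|S\circ P_E|\le L\big[\eps^{-d}n^{(d-1)/4}\|f\|_\nu+\eps^{1/4}(|S|+|T|)\big].
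\end{equation}
For odd $d$ we can recover $T$ from this estimate. The reason is that an odd number of legs cannot be matched in pairs.

\begin{proposition}\label{prop:odd}
If $d\ge3$ is odd, there is $\eps=1/L$ such that $\Phi_d(\eps)\le Ln^{(d-1)/4}$.
\end{proposition}

\begin{proof}
Let $\nu$ be centered and $\eps$-Gaussian, with $\eps$ small and chosen at the end. No constant below depends on $\eps$. Normalize $|T|=1$, and put $S=\nabla^{d-1}f(0)$ and $\mathcal F=n^{(d-1)/4}\|f\|_\nu$. We must show $\mathcal F\ge1/L$. If $|S|\ge1$, this follows from \eqref{eq:sub} with $E=\RR^n$. So assume $|S|\le1$.

\emph{Step 1: an unmatched leg.} Let $U$ be a restriction of $T$ to dyadic blocks $E_1,\dots,E_d$ with $|U|\ge\ell^{-d/2}$. Then $\rho_a(U)\le1/n_a$. Put $n_{ab}=\min(n_a,n_b)$. Initially all legs are unmatched. For unmatched legs $a\ne b$, let $P_{ab}$ be the spectral projection of $\rho_{ab}(U)$ for $(1/n_{ab},\infty)$. Both its partial traces are at most $I$. If $|P_{ab}U|\ge|U|^2/(8d)$, match $a$ with $b$ and replace $U$ by $P_{ab}U$. Repeat as long as possible.

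There are fewer than $d$ steps, and the chosen projections commute. So at the end
\[
\omega:=\langle T,U\rangle=|U|^2\ge1/L.
\]
Since $d$ is odd, some leg $c$ is unmatched. For $b\ne c$, put $U_b=U$ if $b$ is matched, and $U_b=U-P_{bc}U$ otherwise. Then
\begin{equation}\label{eq:Ub}
|U-U_b|\le\omega/(8d),\qquad|\rho_b(U_b)|^2\le1/n_{bc},\qquad|\rho_{bc}(U_b)|^2\le1/n_{bc}.
\end{equation}
For matched $b$, the last bound is Lemma \ref{lem:legs}(1) with the roles of $b$ and $c$ exchanged.

\emph{Step 2: localizing that leg.} Localize $\nu$ for unit time, with $B_0=I$ and $\Gamma=P:=P_{E_c}$. Thus $B_s=I+sP$. As is standard for a constant control, the final measure $\nu_1$ is distributed as the conditional law of $X\sim\nu$ given $Y=PX+g$. Here $g$ is an independent standard Gaussian in $E_c$.

Let $D=B-BAB$, so that $0\le D\le B\le2I$. By \eqref{eq:ito},
\[
dD=\Delta\,ds-\sum_kBK_kB\,dw_k,\qquad\Delta=DB^{-1}PB^{-1}D.
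\]
We have $0\le\Delta\le D$, so $\EE D_s\le3\eps I$ for $s\le1$. Also $|\Delta|^2\le4\tr(PD)$. In the present coordinates, Lemma \ref{lem:third}(2) gives
\[
|K(u)|^2\le\tr\big(A^{-1}K(u)BK(u)\big)\le3\langle(A-ABA)u,u\rangle\le3\langle B^{-1}DB^{-1}u,u\rangle.
\]
Hence $\sum_k|K_k|^2\le3\tr(PD)$, and so $\EE|D_1-D_0|^2\le C\eps n_c$.

Let $\Pi_b$ be the spectral projection, for $(2\eps^{1/4},\infty)$, of the compression of $D_1$ to $E_b$. Its rank is at most $\eps^{-1/4}\tr(P_{E_b}D_1)$. Since $D_0\le\eps I$, its rank is also at most $\eps^{-1/2}|D_1-D_0|^2$. Therefore
\begin{equation}\label{eq:rank}
\EE\rank\Pi_b\le C\sqrt\eps\,n_{bc}.
\end{equation}
Let $E'$ be the sum of the spaces $E_b\cap\ker\Pi_b$, $b\ne c$. Any two of them are equal or orthogonal, so $D_1\le2d\eps^{1/4}I$ on $E'$. The image of $\nu_1$ under $B_1^{1/2}$ is thus $2d\eps^{1/4}$-Gaussian along $B_1^{1/2}E'$. Put $S'=\nabla^{d-1}f(\bar x_1)=S+T(\bar x_1)$, so that $\EE|S'|^2\le2$. Applying \eqref{eq:sub} to the image measure, and using $I\le B_1\le2I$, we get
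\begin{equation}\label{eq:Sprime}
\big(\EE|S'\circ P_{E'}|^2\big)^{1/2}\le L\big[\eps^{-d}\mathcal F+\eps^{1/16}\big].
\end{equation}

\emph{Step 3: testing.} Let $U(Y)$ be the contraction of leg $c$ with $Y$. We have $\EE Y=0$, $\Cov Y\le2I$ and $\EE\,\bar x_1Y^\top=A_0P$. Since $\|A_0-I\|_\op\le\eps$,
\[
\EE\langle S',U(Y)\rangle\ge\omega-\eps.
\]
By Harg\'e's theorem \cite{Har}, a centered $I$-log-concave vector is dominated in the convex order by a standard Gaussian. So $Y$ is dominated by $\sqrt2g$. The function $y\mapsto|\rho_b(U_b(y))|^2$ is convex, being the fourth power of a Schatten norm. Hence Lemma \ref{lem:legs}(2) holds for $Y$ with an extra factor $2$. By \eqref{eq:Ub} and \eqref{eq:rank},
\[
\big(\EE|U(Y)-U(Y)\circ P_{E'}|^2\big)^{1/2}\le\sum_{b\ne c}\big(\EE|\Pi_bU(Y)|^2\big)^{1/2}\le\frac{\sqrt2\,\omega}8+C_d\eps^{1/8}.
\]
Combining the last two displays with \eqref{eq:Sprime} gives
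\[
\omega-\eps\le\frac\omega4+L\big[\eps^{-d}\mathcal F+\eps^{1/16}\big].
\]
Since $\omega\ge1/L$, a sufficiently small $\eps$ of the form $1/L$ yields $\mathcal F\ge1/L$.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Item 1 in Theorem \ref{thm:main}]
The case $d=1$ is isotropy, so let $d\ge2$. Apply Proposition \ref{prop:first} with $s_0=1/p$, where $p=d+\lceil\ell\rceil$.

We first bound $G^{-1}$, by the trace computation of \cite{Eld}. For $s\le s_0$, Lemma \ref{lem:third}(1) gives $K_k=A^{1/2}\tilde K_kA^{1/2}$ with $\sum_k\tilde K_k^2\le8I$. The drift of $\tr A^p$ is therefore at most
\[
\frac p2\sum_k\sum_{i=1}^{p-1}\tr(A^i\tilde K_kA^{p-i}\tilde K_k)\le\frac{p^2}2\sum_k\tr(A^p\tilde K_k^2)\le4p^2\tr A^p.
\]
So $\EE\|A_s\|_\op^p\le ne^{4p}\le C^p$. Operator convexity of the inverse gives $G^{-1}\le s_0^{-2}\int_0^{s_0}A_s\,ds$. Hence $\EE\|G^{-1}\|_\op^p\le(Cp)^p$, and $\EE|T_G|\le L|T|$.

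Now apply Proposition \ref{prop:reduce} with $j=d$ to $f(\eps^7G^{-1/2}x)$. With Proposition \ref{prop:first}, this gives for all $\eps,\delta\in(0,1]$,
\[
|T|\le L\big[\eps^{-8d}\delta^{-d/2}\Phi_d(\delta)\|f\|_\mu+\eps^{1/4}|T|\big].
\]
Choose $\eps$ of the form $1/L$ to absorb the last term. Then
\[
\coeff_d(f)\le|T|\le L\,\delta^{-d/2}\Phi_d(\delta)\|f\|_\mu.
\]
For even $d$, take $\delta=\delta_0$ from Proposition \ref{prop:gauss}. For odd $d$, take $\delta$ to be the number $1/L$ given by Proposition \ref{prop:odd}. In both cases $\delta^{-d/2}\Phi_d(\delta)\le Ln^{\lfloor d/2\rfloor/2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:vdc}]
Let $v=(\Var f(X))^{1/2}$. For any log-concave $X$, \cite[Theorem 8]{CW} gives $\PP(|f(X)-y|\le\eps)\le Cd(\eps/v)^{1/d}$. Kosov's theorem \cite[Theorem 3.5]{Kos18} gives $|\EE e^{\mathrm itf(X)}|\le C_d(v|t|)^{-1/d}$; see \cite[Proposition 1.1]{GM26}. Now bound $v$ from below by Theorem \ref{thm:free} or Theorem \ref{thm:main}.
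\end{proof}

\end{document}
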